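\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{geometry}
\usepackage[onehalfspacing]{setspace}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{The scope of local dominance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Catonini and Xue showed that the Top Trading Cycles rule can be implemented in locally dominant actions. We prove the same for every efficient and group strategy-proof rule of object allocation. Hence an efficient, nonbossy rule has a locally strategy-proof mechanism if and only if it is strategy-proof. We then show that this equivalence does not hold for all rules. A necessary condition, valid for arbitrary finite multistage mechanisms, excludes some strategy-proof rules of object allocation. It also excludes the median voter rule with ten or more alternatives.
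\end{abstract}

\section{Introduction}

\begin{quotation}
\textit{A bird in the hand is worth two in the bush. (Proverb)}
\end{quotation}

\bigskip

An agent who asks for her favorite object may fear that, by the time she is turned down, her second choice will be gone. In a strategy-proof mechanism this fear gives her no reason to lie, but seeing why can be hard. Li (2017) asks that the right choice be \emph{obviously} dominant, and few rules meet this standard. Catonini and Xue (2023) propose \emph{local} dominance. An agent compares two actions separately according to which of them ends the game for her. When neither does, she should be able to get the same outcome after both by making the same later moves. Their implementation theorem states that Top Trading Cycles (TTC), which has no obviously strategy-proof mechanism, has a locally strategy-proof one. They ask whether similar mechanisms work for other rules.

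Our main positive result (Theorem \ref{T:efficient}) is that they work for \emph{every} efficient and group strategy-proof rule of object allocation. This class, described by Pycia and \"{U}nver (2017), contains TTC and the hierarchical exchange rules of P\'{a}pai (2000). It also contains rules with a \emph{broker}, an agent who can trade an object but cannot simply keep it.

Brokers show what has to be added to the argument for TTC. Let every agent name her favorite object. Under TTC some agents trade and leave, and the others learn only about those who left. If a broker names the object she brokers, it may be that no trade can be made. The mechanism must then turn somebody down on the strength of choices made by agents who are still playing. This is dangerous, because an agent whose choice leaks out may be hurt by the reaction to it. We show that the rejection can always be chosen so that no agent who may still have to move again can influence it. A general result (Theorem \ref{T:protocol}) says that this property, together with strategy-proofness of the rule, is enough for local dominance under any feasibility constraint.

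Local strategy-proofness implies strategy-proofness, so the strongest conceivable result would be that all strategy-proof rules can be implemented. There is some evidence for it. For instance, the sealed-bid second-price auction becomes locally strategy-proof if the winner is told the price and asked to press a button that does nothing (Proposition \ref{P:idle}). Nevertheless, the statement is false. We give a necessary condition that applies to all mechanisms (Theorem \ref{T:necessary}). It fails for a strategy-proof rule of object allocation (Theorem \ref{T:bossy}). It also fails for the median voter rule (Theorem \ref{T:median}), so efficiency and group strategy-proofness are not sufficient outside object allocation.

These results do not characterize the implementable rules in every environment. In particular, for deferred acceptance we exclude mechanisms of the kind used for TTC (Proposition \ref{P:DA}), but not arbitrary mechanisms.

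\bigskip

Section 2 recalls the definitions. Sections 3 and 4 give the sufficient and the necessary condition, and Section 5 applies them. Section 6 discusses related work and what remains open. The formal proofs are in the Appendix.

\section{Framework}

There is a finite set $I$ of agents. Agent $i$ has a finite set $Y_i$ of outcomes and a finite set $\Theta_i$ of types. Each type $\theta_i$ has a preference $\succeq_{\theta_i}$ over $Y_i$. The set of feasible allocations is $X\subseteq\prod_iY_i$, and a \emph{rule} is a map $f:\prod_i\Theta_i\to X$. It is \emph{strategy-proof} if $f_i(\theta)\succeq_{\theta_i}f_i(\theta_i',\theta_{-i})$ for all $i$, $\theta$ and $\theta_i'$. It is \emph{nonbossy} if $f_i(\theta)=f_i(\theta_i',\theta_{-i})$ implies $f(\theta)=f(\theta_i',\theta_{-i})$. Efficiency means Pareto efficiency.

We use the games of Catonini and Xue. A \emph{mechanism} is a finite game form with stages $1,\dots,T$ that attaches an element of $X$ to every play. Agents have perfect recall and know the stage, and each privately knows her type. All agents move at every stage. An agent is \emph{active} at an information set if she has at least two actions there. We write $\tau(h)$ for the stage of information set $h$, $S_i(h)$ for the strategies of $i$ that allow $h$, and $S_i(h,a)$ for those that also choose $a$ at $h$. A \emph{contingency} for $i$ is a profile of strategies of the other agents.

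Fix an active information set $h$ of $i$ and a contingency that allows $h$. An action \emph{terminates} if $i$ is never active again after choosing it at $h$, and it \emph{continues} otherwise. Two actions $a,b$ thus divide the contingencies that allow $h$ into four \emph{scenarios}. A strategy $r'\in S_i(h,a)$ \emph{mimics} $r\in S_i(h,b)$ on a set of contingencies if, in each of them, $r'$ takes the same action as $r$ at every stage from the first one at which $i$ is active again after $a$. This requirement is vacuous where $a$ terminates.

\begin{definition}[Catonini and Xue]
Action $a$ \textbf{locally dominates} $b$ at $h$, for a given type of $i$, if for every nonempty scenario and every $r\in S_i(h,b)$ some $r'\in S_i(h,a)$ mimics $r$ on the scenario and satisfies the following.
\begin{enumerate}
\item If both actions continue, $r'$ and $r$ give $i$ the same outcome in each contingency of the scenario.
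\item Otherwise, the worst outcome of $r'$ in the scenario is at least as good as the best outcome of $r$ in the scenario.
\end{enumerate}
\end{definition}

An action is \emph{locally dominant} if it locally dominates all other available actions. A rule $f$ is \emph{locally implementable} if there are a mechanism and strategies $\sigma_i(\theta_i)$ such that $\sigma(\theta)$ yields $f(\theta)$ for all $\theta$, and each $\sigma_i(\theta_i)$ chooses a locally dominant action at every active information set that it allows. Such a mechanism is called \emph{locally strategy-proof}.

As Catonini and Xue show, each $\sigma_i(\theta_i)$ is then weakly dominant. Indeed, fix a contingency and a strategy that first departs from $\sigma_i(\theta_i)$ at $h$. Local dominance gives another strategy that does not depart at $h$ and does at least as well, and we can iterate. In particular, locally implementable rules are strategy-proof.

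\section{Menu protocols}

In this section $\Theta_i$ is the set of all strict rankings of $Y_i$, and $X$ is arbitrary.

\paragraph{The game}

A \emph{menu protocol} has a state at each stage, starting from a fixed initial state. A state $q$ gives each agent a nonempty menu $C_i(q)\subseteq Y_i$. At each stage the state is announced, nothing else is disclosed, and each agent names an element of her menu. An agent must repeat her previous name if it is still in her menu. Otherwise, and at stage $1$, she is \emph{free}. The state $q$ and the profile of names $x$ determine the next state $\varphi(q,x)$, in which every menu is weakly smaller. Each agent receives what she names at stage $T$. The map $\varphi$ needs to be specified only at pairs $(q,x)$ that occur in some play.

A free agent whose menu is a singleton is given a duplicate of her only action, with the same effect. Hence an agent is active exactly when she is free.\footnote{Without the duplicate, an action could terminate and yet not deliver the outcome named. The dynamic TTC mechanism needs the same convention when one object is left.}

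An agent is \emph{sincere} if she names the best element of her menu whenever she is free. The protocol \emph{computes} $f$ if sincere play yields $f(\theta)$ for all $\theta$. Every play, complete or partial, is sincere for some profile: let each agent rank her successive names at the top, in the order in which she used them.

\paragraph{Discretion}

Agent $i$ is \emph{safe} at $(q,x)$ if she receives $x_i$ however play continues from there.

\begin{definition}
A menu protocol is \textbf{discreet} if $\varphi(q,x)=\varphi(q,x')$ whenever both pairs occur, $x$ and $x'$ differ only in the name of one agent, and this agent is safe at neither pair.
\end{definition}

\begin{theorem}\label{T:protocol}
If a discreet menu protocol computes a strategy-proof rule, then naming the best element of the menu is locally dominant at every active information set.
\end{theorem}

To see the idea, compare the best name $a$ with another name $b$. If $a$ is never removed from the menu, nothing could be better. Suppose it is removed. By discretion, the other agents behave identically after $a$ and after $b$ as long as our agent is safe in neither play. So she can copy her behavior after $b$, unless that behavior has already secured some outcome $c$. In that case the others have acted like types against which $c$ is attainable. Strategy-proofness then forces $c$ to be waiting for her when $a$ is removed.

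\section{A necessary condition}

\paragraph{Idle moves}

The scenarios depend on whether an agent moves again, even if that move has no effect. The designer can exploit this.

\begin{proposition}\label{P:idle}
A strategy-proof rule is locally implementable in two stages if each agent $i$ satisfies one of the following conditions.
\begin{enumerate}
\item There is $d_i\in Y_i$ such that, for each $\theta_{-i}$, the map $f_i(\cdot,\theta_{-i})$ takes at most one value other than $d_i$.
\item $Y_i$ has three elements, and the types of $i$ are distinct strict rankings of them.
\end{enumerate}
\end{proposition}

The first condition covers the second-price auction with deterministic tie-breaking, and any strategy-proof rule under which an agent either loses and pays nothing or wins at a price set by the others. Thus an impossibility proof cannot confine itself to mechanisms in which every move matters.

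\paragraph{Links and clashes}

Fix a strategy-proof rule $f$, an agent $i$, and two of her types, $\alpha$ and $\beta$. The letters $p,p'$ denote type profiles of the other agents, and $(\gamma,\delta)$ stands for either $(\alpha,\beta)$ or $(\beta,\alpha)$. Write $\gamma(p)=f_i(\gamma,p)$.

\begin{definition}
There is a \textbf{link} from $p$ to $p'$ if they differ only in the type of one agent $j$ and, for both choices of $(\gamma,\delta)$, no $z\in X$ satisfies
\begin{equation}\label{E:link}
z_i=\delta(p),\qquad z_j\succeq_{p_j}f_j(\gamma,p'),\qquad f_j(\gamma,p')\succeq_{p_j'}z_j.
\end{equation}
Profiles $p$ and $p'$ \textbf{clash} if, for both choices of $(\gamma,\delta)$,
\begin{equation*}
\delta(p)\succ_\gamma\gamma(p')\quad\text{or}\quad\delta(p')\succ_\gamma\gamma(p).
\end{equation*}
\end{definition}

A link says that $i$ must not be able to switch to her other type's outcome in response to $p_j$ but not to $p_j'$. If she could, one of these types of $j$ would gain by imitating the other. A clash says that a comparison of worst and best outcomes fails when $p$ and $p'$ are considered together. A set of profiles is \emph{strongly connected} if each of its elements can be reached from any other by links within the set.

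\begin{theorem}\label{T:necessary}
If $f$ is locally implementable, then no strongly connected set contains five profiles that clash pairwise.
\end{theorem}

The proof has three steps. First, mimicking implies that each of the two types keeps access to the other's outcome until one of them has made her last move. Second, links prevent $i$ from learning which profile of the set she faces before that move. Third, the last move is judged in only two scenarios, and these cannot keep enough clashing profiles apart.

\section{Applications}

\subsection{Efficient object allocation}

Let $O$ be a set of objects, with $|O|\geq|I|$. An allocation gives each agent a different object, and types are all the strict rankings of $O$. In this environment, group strategy-proofness is equivalent to strategy-proofness plus nonbossiness (P\'{a}pai, 2000, Lemma 1).

\begin{theorem}\label{T:efficient}
Every efficient and group strategy-proof rule of object allocation is computed by a discreet menu protocol. Hence an efficient, nonbossy rule is locally implementable if and only if it is strategy-proof.
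\end{theorem}

The protocol is read off the rule. Call a group \emph{closed} at a profile of names if its members receive their names whenever they rank them first, whatever the other agents report. At each stage, the largest closed group is served. If it has no new members, the protocol is in a deadlock, and it removes one agent's name from her menu. Lemma \ref{L:deadlock} in the Appendix selects this agent so that the rule is respected and the protocol stays discreet.

Theorem \ref{T:protocol} also applies with capacities and outside options. Take the TTC rule for school choice, which is strategy-proof (Abdulkadiro\u{g}lu and S\"{o}nmez, 2003). Let the state record the assignments made so far, and let unassigned students choose among the outside option and the schools with free seats. At each stage all cycles are executed, where naming the outside option counts as a cycle. A student on a cycle is safe, and the cycles that avoid her do not depend on her name. The protocol is therefore discreet, and the rule is locally implementable.

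\subsection{Strategy-proof rules that cannot be implemented}

Theorem \ref{T:efficient} does not extend to all strategy-proof rules in its environment.

\begin{theorem}\label{T:bossy}
With at least six agents and ten objects, some strategy-proof rule of object allocation is not locally implementable.
\end{theorem}

Nor does it extend to all environments. Let $n$ voters choose a common alternative in $\{1,\dots,m\}$, and let types be all the strict single-peaked rankings. The rule that selects the $k$th smallest peak is efficient and group strategy-proof (Moulin, 1980).

\begin{theorem}\label{T:median}
Let $m\geq10$. The rule that selects the $k$th smallest of $n$ peaks is locally implementable if and only if $k=1$ or $k=n$. In particular, the median voter rule is not locally implementable for any odd $n\geq3$.
\end{theorem}

Both impossibilities follow from Theorem \ref{T:necessary}. We do not claim that the numbers six and ten are minimal.

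\subsection{Deferred acceptance}

Student-proposing deferred acceptance can be computed by a menu protocol: students apply, and apply again when rejected. However, the \emph{date} of a rejection carries information, and no way of scheduling the rejections makes it harmless.

\begin{proposition}\label{P:DA}
There is a market with three students and three one-seat schools in which no menu protocol that computes deferred acceptance makes sincere play weakly dominant. This holds under any disclosure policy, provided that students know the stage and see their own menus when they are free.
\end{proposition}

By Proposition \ref{P:idle}, deferred acceptance is nevertheless locally implementable in this market. So mechanisms other than menu protocols with sincere play can implement additional rules.

\section{Comparison with the literature}

\subsection{Comparison with Catonini and Xue (2023)}

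The solution concept and the theorem for TTC (their Theorem 4) are due to Catonini and Xue. So are two features of our protocols: an agent is held to her choice while it remains available, and she sees the history of what is available but not the choices of others. Their proof relies on the persistence of chains of pointers in TTC. Theorem \ref{T:protocol} derives the persistence of opportunities from strategy-proofness, which is why it also applies to brokers. They note that opponents' reactions to a disclosed move can destroy dominance, and links are a way of using this observation. Their equivalence between local and obvious dominance in static games shows that particular mechanisms fail. Theorems \ref{T:bossy} and \ref{T:median} concern all mechanisms for a rule.

\subsection{Other related literature}

Menu protocols are essentially the pick-an-object mechanisms of B\'{o} and Hakimov (2024), with a specified flow of information. Those authors characterize the rules that such mechanisms can compute, and obtain sincere play as a perfect ex-post equilibrium for the strategy-proof ones, including deferred acceptance. They obtain weak dominance for nonbossy rules that have an obviously strategy-proof mechanism. Mackenzie and Zhou (2022) study a wider class of menu mechanisms and give conditions for dominant-strategy implementation. Neither paper establishes local dominance. Proposition \ref{P:DA} depends on the assumption that agents know the stage.

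From Pycia and \"{U}nver (2017) we use only the first round of their trading cycles algorithm. Three agents and three objects admit exceptional rules, the braids of Bade (2020), and we treat that case directly. Part (a) of Lemma \ref{L:deadlock} is an instance of the fixed compromiser property of Root and Ahn (2023). Part (b) is the additional property that local dominance calls for.

Obvious strategy-proofness is known to fail for TTC (Li, 2017), for deferred acceptance (Ashlagi and Gonczarowski, 2018), and for median voting (Bade and Gonczarowski, 2017). Zhang (2026) proposes a different local criterion, based on comparisons between neighboring strategies.

Two questions remain open. The rule in Theorem \ref{T:bossy} is both inefficient and bossy, so we do not know whether one of these two hypotheses could be dropped from Theorem \ref{T:efficient}. We also do not know whether deferred acceptance is locally implementable in all markets.

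\section{Appendix}

\textbf{Proof of Theorem \ref{T:protocol}.} Let the protocol compute $f$. Fix agent $i$, her ranking, and an active information set $h$ at stage $t$. Let $a$ name the best element of her menu and let $b$ be another action. An action terminates exactly when its name is never removed from her menu, and then she receives that name. All outcomes after $h$ lie in her current menu. So the conditions for the two scenarios in which $a$ terminates hold.

Let $\Sigma$ be the set of contingencies in which $a$ continues, and fix $r\in S_i(h,b)$. We construct $r'\in S_i(h,a)$ that mimics $r$ on $\Sigma$ and gives the same outcome in each contingency of $\Sigma$. This settles the other two scenarios, because the outcome of $r$ is constant where $b$ terminates.

Given the states announced after $h$, define \emph{shadow actions} recursively. The shadow action at stage $t$ is $b$. At a later stage it is the previous shadow name, if that is still in the menu. Otherwise it is what $r$ prescribes after the announced states and the previous shadow actions. (If there is no such information set, take any name in the menu.) Let $r'$ choose $a$ at $h$, choose the shadow action whenever $i$ is free after $h$, and agree with $r$ elsewhere.

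Fix $s\in\Sigma$. Call the plays of $(r',s)$ and $(r,s)$ the $a$-play and the $b$-play. Let $t_a$ be the first stage at which $a$ is missing from her menu in the $a$-play. Let $t_b$ be the first stage, from $t$ on, at which she is safe in the $b$-play; it exists because everyone is safe at stage $T$. In the $a$-play she is not safe at stages $t,\dots,t_a-1$. The other agents observe only the states and their own actions. By discretion and induction, the two plays have the same states and the same actions of the other agents through stage $\min\{t_a,t_b\}$. Through that stage, the shadow actions are her actions in the $b$-play.

Suppose $t_a\leq t_b$. At stage $t_a$ she takes the same action in both plays. From then on, states and actions coincide by induction, as required.

Suppose $t_b<t_a$, and let $c$ be her name at stage $t_b$ in the $b$-play. In that play she repeats $c$ until the end. Let $\theta_i'$ rank first the names she used before stage $t$, in order, then $a$, then $c$ if $c\neq a$. Consider the play $\pi$ against $s$ in which she acts as in the $a$-play before stage $t_a$, and afterwards acts sincerely for $\theta_i'$ without using duplicates. Then $\pi$ is a sincere play of $(\theta_i',\theta_{-i})$ for some $\theta_{-i}$.

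Through stage $t_b$, the $b$-play has the same states and the same names of the other agents as $\pi$. This part of it is therefore the beginning of a sincere play of $(\theta_i'',\theta_{-i})$ for some $\theta_i''$. Since $i$ is safe at stage $t_b$, we have $f_i(\theta_i'',\theta_{-i})=c$. Strategy-proofness gives $f_i(\theta_i',\theta_{-i})\succeq_{\theta_i'}c$. But $a$ and all earlier names have left her menu by stage $t_a$ in $\pi$. Hence $c\neq a$ and $\pi$ gives her $c$.

It follows that $c$ stays in her menu throughout $\pi$, and that she names it from stage $t_a$ on. The shadow action along $\pi$ is then $c$ at every stage after $t_b$, so $\pi$ is the $a$-play. Thus $r'$ mimics $r$ and gives the same outcome. $\blacksquare$

\bigskip

\textbf{Proof of Proposition \ref{P:idle}.} At stage 1 the agents report their types, and the allocation is the value of $f$ at the reports. At stage 2 some agents are \emph{called}. A called agent learns only her own outcome and presses one of two buttons, to no effect. The other agents learn nothing more and must press the first button. Either button is locally dominant for a called agent.

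At stage 1, compare the truth with a lie. Under the calling rules below, both reports give the same outcome whenever both lead to a call. In that scenario the agent has the same information after both reports, so she can mimic and obtains the same outcome. If only the truth leads to a call, she mimics by pressing the first button. It remains to compare worst and best outcomes in the three scenarios in which some report terminates.

Under condition 1, call $i$ if and only if her outcome is not $d_i$. Two reports that both lead to a call give the same outcome. In each other scenario, one report always gives $d_i$. The truth is weakly better in every contingency, so the comparison holds.

Under condition 2, identify $Y_i$ with the integers modulo $3$. Let $M$ be the set of outcomes that $i$ can obtain, given the other reports. By strategy-proofness, each report yields its best element of $M$. Call $i$ unless $M=Y_i$, or $M=\{w,w+1\}$ for some $w$ and she receives $w$. Again, two reports that both lead to a call give the same outcome.

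Let her true ranking be $x\succ y\succ z$. Suppose that one of the other three scenarios contains sets $M,M'$ such that she prefers the outcome of the lie at $M'$ to that of the truth at $M$. Neither set is a singleton. Hence $M=\{y,z\}$, and both reports give $x$ at $M'$. They are then treated alike at $M'$, so in this scenario both terminate. Termination at $M$ implies that $z=y+1$ and that the lie ranks $y$ above $z$. Then $y=x+1$, and termination at $M'$ implies $y\in M'$. So the lie ranks $x$ above $y$. It therefore equals the truth, a contradiction. $\blacksquare$

\bigskip

\textbf{Proof of Theorem \ref{T:necessary}.} Fix a mechanism and strategies $\sigma$ that locally implement $f$.\footnote{If the mechanism has an initial chance move and must yield $f$ for every realization, fix one realization throughout the proof.} The \emph{$(\gamma,p)$-play} is the play of $\sigma_i(\gamma)$ against $\sigma_{-i}(p)$. Let $L_\gamma(p)$ be the last stage at which $i$ is active in it, or $0$ if there is none. Put
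\begin{equation*}
\kappa(p)=\min\{L_\alpha(p),L_\beta(p)\}.
\end{equation*}
Fix $(\gamma,\delta)$ and an active information set $h$ allowed by $\sigma_i(\gamma)$. Let $h^-$ be the last active information set of $i$ before $h$, if there is one. Let $P(h)$ be the set of profiles $p$ such that the $(\gamma,p)$-play passes through $h$ and, if $h^-$ exists, $L_\delta(p)>\tau(h^-)$.

\begin{lemma}\label{L:copy}
Let $r$ be a strategy that agrees with $\sigma_i(\delta)$ before stage $\tau(h)$. There is $r'\in S_i(h)$ such that, against $\sigma_{-i}(p)$ for every $p\in P(h)$, $r'$ takes the same actions as $r$ from stage $\tau(h)$ on and gives $i$ the same outcome.
\end{lemma}

\textbf{Proof of the lemma.} Call such an $r'$ a \emph{copy of $r$ at $h$}. We use induction on the number of active information sets before $h$. If there are none, $r$ is its own copy. Otherwise $P(h)\subseteq P(h^-)$, and $r$ has a copy $r^-$ at $h^-$. Let $a$ and $b$ be the actions of $\sigma_i(\gamma)$ and $r^-$ at $h^-$. If $a=b$, then $r^-$ is also a copy at $h$.

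Let $a\neq b$ and $p\in P(h)$. Against $\sigma_{-i}(p)$, action $a$ continues, since it leads to $h$. We claim that $b$ continues as well. Because $r$ agrees with $\sigma_i(\delta)$ through stage $\tau(h^-)$, $b$ is the action of $i$ at that stage in the $(\delta,p)$-play. In this play she is active at stage $L=L_\delta(p)>\tau(h^-)$. Let $\tilde r$ agree with $\sigma_i(\delta)$ before stage $L$ and choose a different action at the stage-$L$ information set of this play. By the induction hypothesis, both $\sigma_i(\delta)$ and $\tilde r$ have copies at $h^-$. These copies both choose $b$ at $h^-$, and against $\sigma_{-i}(p)$ they act differently at stage $L$. This would be impossible if $b$ terminated.

Thus, for all $p\in P(h)$, the contingency $\sigma_{-i}(p)$ belongs to the scenario in which both actions continue. Since $a$ locally dominates $b$, some $r'\in S_i(h^-,a)$ mimics $r^-$ on that scenario and gives the same outcomes. For $p\in P(h)$ the mimicking starts at $h$. So $r'$ is a copy of $r$ at $h$. $\square$

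\medskip

Taking $r=\sigma_i(\delta)$, we obtain one strategy $r_h\in S_i(h)$ that yields $\delta(p)$ for all $p\in P(h)$.

\begin{lemma}\label{L:leak}
If $p\in P(h)$ and there is a link from $p$ to $p'$, then the $(\gamma,p')$-play passes through $h$.
\end{lemma}

\textbf{Proof of the lemma.} Suppose not, and let $j$ be the agent whose type changes. Let $i$ follow $r_h$ at and after $h$, and $\sigma_i(\gamma)$ elsewhere. Let the agents other than $i$ and $j$ follow their strategies for $p$. In this contingency for $j$, strategy $\sigma_j(p_j')$ yields $f(\gamma,p')$, while $\sigma_j(p_j)$ yields some $z\in X$ with $z_i=\delta(p)$. Weak dominance of these two strategies, each for its own type, gives the two comparisons in (\ref{E:link}). This contradicts the link. $\square$

\medskip

Now suppose that a strongly connected set $Q$ contains five profiles that clash pairwise. Every $p\in Q$ has a link to some profile. Hence $\alpha(p)\neq\beta(p)$, since otherwise $z=f(\gamma,p)$ would satisfy (\ref{E:link}) by strategy-proofness. In particular, $\kappa(p)\geq1$.

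Let $h_\gamma(p)$ be the first active information set of $i$ in the $(\gamma,p)$-play whose stage is at least $\kappa(p)$. Any earlier one has stage less than $\kappa(p)\leq L_\delta(p)$, so $p\in P(h_\gamma(p))$. If there is a link from $p$ to $p'$, Lemma \ref{L:leak} shows that $h_\gamma(p)$ lies on the $(\gamma,p')$-play, for both values of $\gamma$. Therefore $\kappa(p')\geq\kappa(p)$. By strong connectedness, $\kappa$ is constant on $Q$. By perfect recall, $h_\gamma(p')=h_\gamma(p)$ along each link in $Q$. So $h_\alpha$ and $h_\beta$ are constant on $Q$ as well.

For each $p\in Q$, some $\gamma$ satisfies $L_\gamma(p)=\kappa(p)$. The same $\gamma$ does so for three of the five clashing profiles. Put $h=h_\gamma$, and let $a$ and $b$ be the actions of $\sigma_i(\gamma)$ and $r_h$ at $h$. At these three profiles $a$ terminates. Also $b\neq a$, because $r_h$ yields $\delta(p)\neq\gamma(p)$. Two of the three profiles, say $p$ and $p'$, agree on whether $b$ terminates, so they lie in the same scenario. Local dominance, applied to $r_h$, gives $\gamma(p')\succeq_\gamma\delta(p)$ and $\gamma(p)\succeq_\gamma\delta(p')$. This contradicts the clash. $\blacksquare$

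\bigskip

\textbf{Proof of Theorem \ref{T:efficient}.} We use two known facts. The first is \emph{monotonicity}: a group strategy-proof rule selects the same allocation if rankings change so that no agent gains a new object above her assigned one. To see this, change one ranking at a time. Strategy-proofness keeps that agent's object fixed, and nonbossiness keeps the others fixed.

The second is the following consequence of Theorem 1 of Pycia and \"{U}nver (2017).

\begin{quote}
Let $g$ be an efficient, group strategy-proof rule for agents $J$ and objects $R$, with $|R|\geq|J|\geq2$. Unless $|J|=|R|=3$, one can give each object a controller in $J$ and mark at most one object as brokered, with the following properties. The controller of the brokered object, called the broker, controls no other object. Given any profile, let each object point to its controller and each agent point to her favorite object, except that the broker points to her favorite non-brokered object. Then $g$ gives every agent on a cycle the object to which she points.
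\end{quote}

For a rule $g$ on $(J,R)$ and $x\in R^J$, a profile \emph{has tops $x$} if every $j$ ranks $x_j$ first. A group $G\subseteq J$ is \emph{closed} at $x$ if $g$ gives $x_j$ to every $j\in G$ whenever every $j\in G$ ranks $x_j$ first. This depends only on the names of the members of $G$, and a union of closed groups is closed. We call $x$ a \emph{deadlock} if no nonempty group is closed at $x$. Agent $i$ is \emph{sure} at $x$ if she receives $x_i$ at all profiles with tops $x$.

\begin{lemma}\label{L:deadlock}
Let $g$ be efficient and group strategy-proof, with $|R|\geq|J|\geq1$. One can choose an agent $k(x)$ for each deadlock $x$ so that:
\begin{enumerate}
\item[(a)] $k(x)$ does not receive $x_{k(x)}$ at any profile with tops $x$;
\item[(b)] if two distinct deadlocks $x,x'$ differ only in the name of $i$, and $i$ is sure at neither, then $k(x)=k(x')\neq i$.
\end{enumerate}
\end{lemma}

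\textbf{Proof of the lemma.} By efficiency, a profile of distinct names is not a deadlock. This covers $|J|=1$.

Suppose the quoted result applies. Consider the graph in which each $j$ points to $x_j$ and each object to its controller. The agents on a cycle form a closed group, unless the cycle consists of the broker and the brokered object. So in a deadlock there is a broker, she names the brokered object, and there is no other cycle. Let $k(x)$ be the broker. At a profile with tops $x$, redirect her to her second choice. The new graph has a cycle, which must contain her, so she receives her second choice. This proves (a). The broker is the same agent and has the same name in all deadlocks, which proves (b).

It remains to treat $J=\{1,2,3\}$ and $R=\{a,b,c\}$. We write rankings as words, with the best object first.

\emph{Exactly two equal names.} Take tops $(a,a,b)$, whether or not they form a deadlock. By efficiency, agent 3 never receives $a$. If agents 1 and 2 both rank $acb$, efficiency gives $b$ to agent 3. Say the allocation at one such profile is $(a,c,b)$. By monotonicity, it is $(a,c,b)$ at all profiles with these tops in which agent 2 ranks $acb$. By strategy-proofness, she does not obtain $a$ with $abc$ either. So, at these tops, one of the two agents always receives $a$ and the other never does. Call them the winner and the loser. In a deadlock, let $k(x)$ be the loser.

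\emph{Three equal names.} The eight profiles with tops $(a,a,a)$ form a cube, with one direction for each agent. By strategy-proofness, the set of profiles at which $j$ receives $a$ is a union of edges in direction $j$. The vertices are thus partitioned into four edges. The number of these in direction $j$ is even: each meets a given face perpendicular to that direction in one vertex, and the other vertices of the face are paired with each other. So some direction is unused, and some agent never receives $a$.

If two agents never receive $a$, the third receives it at all eight profiles. By monotonicity, she then receives $a$ whenever she ranks it first, so she forms a closed group. In a deadlock, therefore, exactly one agent never receives $a$. Let her be $k(x)$. This proves (a).

For (b), at least one of $x,x'$ has exactly two equal names. Say $x=(a,a,b)$, with winner 1 and loser 2. Agent 1 is sure, so $i\neq1$.

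Suppose $i=2$. Then $x'=(a,b,b)$, and agent 2 is the loser there too, since she is not sure. By strategy-proofness, she receives $c$ whatever she reports, provided that 1 and 3 rank $a$ and $b$ first. Efficiency then gives $a$ to 1 and $b$ to 3. So $\{1,3\}$ is closed at $x$, a contradiction.

Thus $i=3$. Since she is not sure at $x$, some profile with tops $x$ yields $(a,b,c)$. Moving $c$ to the top of her ranking preserves this allocation. Hence agent 2 is also the loser at $(a,a,c)$. If agent 2 received $a$ at a profile with tops $(a,a,a)$, she would keep it when agent 3 moves $a$ to the bottom. But she is the loser at both $(a,a,b)$ and $(a,a,c)$. So $k(x')=2$ for both possible values of $x'$. $\square$

\medskip

\emph{Reduced rules.} Let $f$ be efficient and group strategy-proof. Suppose that $F\neq I$ is closed for $f$ when its members name $(\mu_j)_{j\in F}$. Let $J=I\setminus F$, and let $R$ be the set of objects not named by $F$. Consider the profiles at which each $j\in F$ ranks $\mu_j$ first. By monotonicity, the allocation does not depend on the rest of the rankings of $F$. Agents in $J$ can obtain only objects in $R$. So, by strategy-proofness and nonbossiness, it depends only on their rankings of $R$. This defines a \emph{reduced rule} on $(J,R)$, which inherits efficiency, strategy-proofness and nonbossiness. For each reduced rule, fix a selection $k$ as in Lemma \ref{L:deadlock}.

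\emph{The protocol.} A state consists of the stage, a set $F$ of served agents, and the menus. Initially $F$ is empty and all menus are $O$. Given names $x$, let $G(x)$ be the largest group that is closed for $f$ at $x$. Served agents will form a closed group and keep their names, so $G(x)\supseteq F$. If $F=I$, only the stage changes. Otherwise there are two cases.
\begin{enumerate}
\item If $G(x)\neq F$, the served set becomes $G(x)$. Each $j\in G(x)$ gets the menu $\{x_j\}$, and these objects are removed from the menus of the agents outside $G(x)$.
\item If $G(x)=F$, then $x_J$ is a deadlock of the reduced rule, because any closed group of that rule could be added to $F$. The name of agent $k(x_J)$ is removed from her menu.
\end{enumerate}

We show by induction that, in sincere play of $\theta$, each $f_j(\theta)$ stays in the menu of $j$. Suppose this holds at the current stage, where the names are $x$. Obtain $\theta'$ from $\theta$ by moving the objects outside each agent's menu to the bottom of her ranking. Then
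\begin{equation}\label{E:tops}
\theta'\text{ has tops }x\quad\text{and}\quad f(\theta')=f(\theta),
\end{equation}
by monotonicity. In case 1, $f(\theta)$ therefore gives the members of $G(x)$ their names. In case 2, by Lemma \ref{L:deadlock}(a), it does not give $k(x_J)$ her name. This completes the induction.

Every partial play is sincere for some profile, so menus are never empty and the protocol is well defined. While $F\neq I$, each stage enlarges $F$ or shrinks a menu. With $T=|I||O|+1$, all agents are served by stage $T$, and the protocol computes $f$.

\emph{Discretion.} Let $(q,x)$ and $(q,x')$ occur, where $x\neq x'$ differ only in the name of $i$, and let $i$ be safe at neither. Then $i$ belongs to neither $G(x)$ nor $G(x')$. Each of these groups is therefore closed at both profiles, so they are equal. In case 1 the transitions coincide.

In case 2, both $x_J$ and $x_J'$ are deadlocks of the same reduced rule. If $i$ were sure at $x_J$, then by (\ref{E:tops}) every play through $(q,x)$ would give her $x_i$, and she would be safe. The same holds for $x_J'$. So she is sure at neither. By Lemma \ref{L:deadlock}(b), the same object is removed from the same menu.

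The protocol is thus discreet, and Theorem \ref{T:protocol} shows that $f$ is locally implementable. The converse in the second statement was noted in Section 2. $\blacksquare$

\bigskip

\textbf{Proof of Theorem \ref{T:bossy}.} Choose agents $0,1,\dots,5$ and five disjoint pairs of objects $\{a_j,b_j\}$, $j=1,\dots,5$. For each $j$, fix an object outside pair $j$, and let $m_j$ be its position in the ranking of agent $j$. Define $\ell\in\{1,\dots,5\}$ by $\ell\equiv m_1+\dots+m_5\pmod 5$. The rule is as follows.
\begin{itemize}
\item Agent 0 receives the object that she prefers in pair $\ell$.
\item Each agent $j=1,\dots,5$ receives the object of pair $j$ that agent 0 ranks lower.
\item Any other agents receive remaining objects in a fixed order, regardless of their reports.
\end{itemize}
Agent 0 cannot affect $\ell$, and no other agent can affect her own object. So the rule is strategy-proof.

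We apply Theorem \ref{T:necessary} with $i=0$. Let the ranking $\alpha$ begin with $a_1b_1a_2b_2\cdots a_5b_5$, and let $\beta$ begin with $b_1a_1b_2a_2\cdots b_5a_5$. Then $\alpha(p)=a_{\ell(p)}$ and $\beta(p)=b_{\ell(p)}$. Both types prefer earlier pairs, so profiles with different values of $\ell$ clash.

Consider the profiles at which each $j=1,\dots,5$ ranks $a_j$ first and $b_j$ second. Let $p,p'$ be two of them that differ only in the type of $j=\ell(p)$. For either choice of $(\gamma,\delta)$ we have $f_j(\gamma,p')=\delta(p)$. The rankings $p_j$ and $p_j'$ put the same objects above $\delta(p)$. Hence (\ref{E:link}) would force $z_j=\delta(p)=z_0$, which is infeasible. So there is a link from $p$ to $p'$.

The finite graph of links on these profiles has a strongly connected component that no link leaves. Take $p$ in this component and $j=\ell(p)$. By changing the rest of the ranking of $j$, we can give $m_j$ any value from $3$ to $10$. The component therefore contains profiles with all five values of $\ell$, and these clash pairwise. $\blacksquare$

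\bigskip

\textbf{Proof of Theorem \ref{T:median}.} If. By symmetry, let $k=1$. At each stage $t=1,\dots,m-1$, the voters choose \emph{stop} or \emph{go}. The outcome is the first stage at which someone stops, or $m$ if nobody does. Voters observe only whether someone has stopped, and after that they are all forced to stop.

At an active information set of stage $t$, stopping always terminates with outcome $t$. Suppose a voter's peak is at most $t$. All outcomes after going are at least $t$, so stopping is locally dominant. Suppose her peak exceeds $t$. If going terminates, it yields $t$ or $t+1$. If it continues, the mimicking strategy stops at the next stage and yields $t+1$. So going is locally dominant. These choices select the smallest peak.

Only if. Let $1<k<n$. Fix $k-2$ voters with peak $1$ and $n-k-1$ voters with peak $m$. The rule then selects the median peak of the remaining voters $i,j,l$. Let $\alpha$ and $\beta$ be the types of $i$ with peaks $1$ and $m$. For $u<v$, define the profile $p(u,v)$ as follows. Voter $j$ has peak $u$ and prefers all alternatives below $u$ to all those above $u$. Voter $l$ has peak $v$ and prefers all alternatives above $v$ to all those below $v$. At this profile, $\alpha$ obtains $u$ and $\beta$ obtains $v$.

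Let $p=p(u,v)$ and $p'=p(u',v)$, with $u\neq u'$. Both types of $j$ prefer every alternative below $v$ to $v$. Outcomes are common, so $z_j=z_i$ in (\ref{E:link}). For $(\gamma,\delta)=(\alpha,\beta)$, that condition requires $v\succeq_{p_j}u'$. For $(\gamma,\delta)=(\beta,\alpha)$, it requires $v\succeq_{p_j'}u$. Both are false, so there is a link from $p$ to $p'$. Symmetrically, there is a link from $p(u,v)$ to $p(u,v')$ for $v'\neq v$.

Every $p(u,v)$ is thus connected to $p(1,m)$ in both directions, so these profiles form a strongly connected set. The five profiles $p(1,2),p(3,4),\dots,p(9,10)$ clash pairwise: if $v<u'$, then $v\succ_\alpha u'$ and $u'\succ_\beta v$. Theorem \ref{T:necessary} completes the proof. $\blacksquare$

\bigskip

\textbf{Proof of Proposition \ref{P:DA}.} The priorities, from highest to lowest, are
\begin{equation*}
a:\ 3,1,2;\qquad b:\ 1,2,3;\qquad c:\ 2,3,1.
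\end{equation*}
The market is invariant under the simultaneous rotations $1\to2\to3\to1$ and $a\to b\to c\to a$. Suppose that a protocol computes deferred acceptance and makes sincere play weakly dominant. The initial menus contain all schools, since each student can end up at each school.

Sincere plays with the same tops coincide until some student's name is first removed. If exactly two students have the same top, only the one with lower priority there can lose her name at that stage. Indeed, the other two students receive their tops if her second choice is the school that nobody named. Write $t(x)$ for this stage when the tops are $x$.

First, $t(a,a,b)=t(a,a,c)$. Suppose not. Let student 1 be sincere for $abc$. Let student 2 name $a$, and then act as $abc$ if she is freed at stage $t(a,a,b)$ and as $acb$ otherwise. If student 3 has ranking $bca$ and is sincere, the outcome is that of the profile $(abc,abc,bca)$, and she receives $c$. If she acts as $cba$, it is that of $(abc,acb,cba)$, and she receives $b$. This contradicts dominance.

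Next, let students 1 and 3 act as $cab$, and let student 2 name $a$. Student 1 is freed first, at stage $t(c,a,c)$. Deferred acceptance does not give $a$ to student 2, so she is freed at some stage $t'>t(c,a,c)$. We claim that $t'=t(a,a,c)$.

Suppose not. Let student 3 be sincere for $cab$. Let student 2 name $a$, and then act as $acb$ if she is freed at stage $t(a,a,c)$ and as $abc$ otherwise. If student 1 has ranking $abc$ and is sincere, the outcome is that of $(abc,acb,cab)$, and she receives $b$. If she acts as $cab$, it is that of $(cab,abc,cab)$, and she receives $a$. This contradicts dominance again.

We have shown that $t(a,a,b)>t(c,a,c)$. The rotated arguments give
\begin{equation*}
t(a,a,b)>t(c,a,c)>t(c,b,b)>t(a,a,b),
\end{equation*}
which is impossible. $\blacksquare$

\begin{thebibliography}{99}
\bibitem{AS} \textsc{Abdulkadiro\u{g}lu, A. and T. S\"{o}nmez (2003):} ``School Choice: A Mechanism Design Approach'', \textit{American Economic Review}, 93, 729--747.

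\bibitem{AG} \textsc{Ashlagi, I. and Y. A. Gonczarowski (2018):} ``Stable Matching Mechanisms Are Not Obviously Strategy-Proof'', \textit{Journal of Economic Theory}, 177, 405--425.

\bibitem{B} \textsc{Bade, S. (2020):} ``Random Serial Dictatorship: The One and Only'', \textit{Mathematics of Operations Research}, 45, 353--368.

\bibitem{BG} \textsc{Bade, S. and Y. A. Gonczarowski (2017):} ``Gibbard-Satterthwaite Success Stories and Obvious Strategyproofness'', arXiv:1610.04873.

\bibitem{BH} \textsc{B\'{o}, I. and R. Hakimov (2024):} ``Pick-an-Object Mechanisms'', \textit{Management Science}, 70; arXiv:2012.01025.

\bibitem{CX} \textsc{Catonini, E. and J. Xue (2023):} ``Local Dominance'', arXiv:2012.14432 (first version 2020).

\bibitem{L} \textsc{Li, S. (2017):} ``Obviously Strategy-Proof Mechanisms'', \textit{American Economic Review}, 107, 3257--3287.

\bibitem{MZ} \textsc{Mackenzie, A. and Y. Zhou (2022):} ``Menu Mechanisms'', \textit{Journal of Economic Theory}, 204, 105511.

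\bibitem{M} \textsc{Moulin, H. (1980):} ``On Strategy-Proofness and Single Peakedness'', \textit{Public Choice}, 35, 437--455.

\bibitem{P} \textsc{P\'{a}pai, S. (2000):} ``Strategyproof Assignment by Hierarchical Exchange'', \textit{Econometrica}, 68, 1403--1433.

\bibitem{PU} \textsc{Pycia, M. and M. U. \"{U}nver (2017):} ``Incentive Compatible Allocation and Exchange of Discrete Resources'', \textit{Theoretical Economics}, 12, 287--329.

\bibitem{RA} \textsc{Root, J. and D. S. Ahn (2023):} ``Local Priority Mechanisms'', arXiv:2309.04020.

\bibitem{Z} \textsc{Zhang, L. (2026):} ``Recognizing Dominance through Local Improvement'', arXiv:2610.40243.
\end{thebibliography}

\end{document}
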